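# Exact threshold for global phase locking, and existence of chaos, for two massive oscillators in the time-delayed Kuramoto model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when phase locking is the only possible outcome for two Kuramoto oscillators with inertia $m$, coupling $K$ and delay $\tau$. Identical oscillators lock from every initial history, at every natural frequency, if and only if $2mK\sin^2\xi\le1$, where $\xi\in(0,\pi/2)$ solves $\xi\tan\xi=\tau/2m$. In this range global locking survives a small frequency mismatch, and for any mismatch the only alternative to locking is unbounded phase drift. We also prove that chaotic solutions exist for $K\tau>3$, large inertia and suitable natural frequencies.

> Mahdavi, Zarei and Shahbazi [1] simulated two identical massive oscillators with delayed coupling of unit strength. They saw only locked motion for $m\lesssim0.5$, whatever the delay, and found periodic and chaotic motion at larger inertia. Linear stability analysis cannot exclude oscillations far from the locked states, nor establish chaos. Here we prove that the critical inertia is exactly $1/2$, obtain the sharp global threshold at each finite delay, and construct chaotic solutions.

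## I. Introduction

Oscillators that exchange signals at finite speed respond to each other's past. Schuster and Wagner showed that this delay gives two first-order phase oscillators several coexisting locked states [2]. Many oscillators, such as rotors and phase-locked loops, also have inertia. Mahdavi *et al.* [1] found that inertia destabilizes locked states of the pair, and they observed periodic and chaotic solutions numerically. That study has since been extended to regular networks [3].

The local theory of such systems is well developed. Stability criteria are available for scalar second-order delay equations [4] and for inertial networks [5,6], and master stability methods now cover heterogeneous delay-coupled networks [7]. For two identical oscillators, the condition of Prousalis and Wetzel [6] excludes an oscillatory instability of the in-phase and anti-phase states when $2mK<1$. Hopf bifurcations in networks of phase-locked loops are analyzed in Ref. [8].

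These results concern neighborhoods of locked states. Nonlinear estimates give sufficient conditions for synchronization [9], but we know of no sharp global criterion for the model of Ref. [1], and of no proof that it is chaotic.

We supply both. The first result says that the smallest coupling at which any locked state can undergo a Hopf bifurcation is also the threshold for *all* solutions to lock. The proof uses Popov's frequency method, as developed for pendulum-like systems [10,11]. That method normally gives only sufficient conditions, and the new ingredient is a convexity property that makes it exact here. The second result combines Melnikov's method for slowly varying oscillators [12] with a topological horseshoe theorem [13]. Its geometry is related to the homoclinic explosion in the Lorenz system [14].

Section II derives the main estimate. Section III treats identical and then non-identical oscillators, and Sec. IV states what remains open.

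## II. Method

The model is

$$
m\ddot\theta_i+\dot\theta_i=\omega_i-K\sin\phi_i,\qquad \phi_i(t)=\theta_i(t)-\theta_j(t-\tau), \tag{1}
$$

with $\{i,j\}=\{1,2\}$ and $m,K,\tau>0$. The initial data are arbitrary continuous phases on $[-\tau,0]$ and arbitrary velocities at $t=0$. The right-hand side is bounded, so $\dot\theta_i$ and $\ddot\theta_i$ are bounded for $t\ge0$, and $\dot\phi_i$ and $\ddot\phi_i$ are bounded for $t\ge\tau$.

Put $\Delta\omega=\omega_1-\omega_2$, $\bar\omega=(\omega_1+\omega_2)/2$, $\psi=\theta_1-\theta_2$ and $z=\tau(\dot\theta_1+\dot\theta_2)/2$. Let $\langle\cdot\rangle$ denote the average over $[t-\tau,t]$. Then $\phi_{1,2}=\langle z\rangle\pm x$, where $x=\psi-\tau\langle\dot\psi\rangle/2$. Up to a common rotation of the phases, Eq. (1) is equivalent to

$$
\begin{aligned}
m\dot z+z&=\bar\omega\tau-K\tau\sin\langle z\rangle\cos x,\\
m\ddot\psi+\dot\psi&=\Delta\omega-2K\cos\langle z\rangle\sin x .
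\end{aligned} \tag{2}
$$

The locked states are the equilibria $z=\Omega\tau$, $\psi=\beta$, which satisfy [1,2]

$$
\Omega=\bar\omega-K\sin\Omega\tau\cos\beta,\qquad \Delta\omega=2K\cos\Omega\tau\sin\beta . \tag{3}
$$

There are finitely many of them modulo $2\pi$. Indeed, $|\Omega-\bar\omega|\le K$, and $\Omega$ is a zero of the nonzero entire function

$$
4(\bar\omega-\Omega)^2\cos^2\Omega\tau+(\Delta\omega)^2\sin^2\Omega\tau-K^2\sin^22\Omega\tau .
$$

Each $\Omega$ allows at most two values of $\beta$. We say that a solution *locks* if $\dot\theta_{1,2}\to\Omega$ and $\psi\to\beta$ for some solution of Eq. (3).

Define the critical coupling by

$$
K_c=\frac{1}{2m\sin^2\xi}=\frac{2\xi}{\tau\sin2\xi},\qquad \xi\tan\xi=\frac{\tau}{2m},\quad 0<\xi<\frac\pi2 . \tag{4}
$$

The first expression shows that $K_c$ decreases from $\infty$ to $1/(2m)$ as $\tau$ grows. The second shows that it decreases from $\infty$ to $1/\tau$ as $m$ grows.

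To study arbitrary solutions, set $u_{1,2}=K\sin\phi_{1,2}\mp\Delta\omega/2$. Subtracting the delayed equation for $\theta_j$ from the equation for $\theta_i$ gives

$$
m\ddot\phi_i+\dot\phi_i=-u_i(t)+u_j(t-\tau),\qquad t>\tau . \tag{5}
$$

Thus $\dot\phi_1\pm\dot\phi_2$ responds to $u_1\pm u_2$ through the transfer function $-G_\pm$, where

$$
G_\pm(\lambda)=\frac{1\mp e^{-\lambda\tau}}{1+m\lambda}.
$$

**Lemma 1.** *There is a constant $\kappa>0$ such that, for both signs and all real $\nu$,*

$$
\nu^2-K_c^2\,|G_\pm(i\nu)|^2+\kappa\,\mathrm{Re}\,G_\pm(i\nu)\ge0 . \tag{6}
$$

*Proof.* By evenness and continuity we may assume $\nu>0$ and $G_\pm\ne0$. Then

$$
1/G_\pm=\tfrac12(1+im\nu)(1+iS_\pm),\qquad S_+=-\cot\tfrac{\nu\tau}2,\quad S_-=\tan\tfrac{\nu\tau}2 . \tag{7}
$$

Write $X=m^2\nu^2$ and $U=m\nu S_\pm$. After multiplication by $4m^2/|G_\pm|^2$, inequality (6) becomes

$$
(1+X)(X+U^2)\ge(2mK_c)^2+2m^2\kappa\,(U-1). \tag{8}
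$$

Let $b=\tau/2m$. For $U\ge0$, define $Y(U)\in[0,\pi^2/4b^2)$ and $W(U)$ by

$$
\sqrt Y\tan(b\sqrt Y)=U,\qquad W=(1+Y)(Y+U^2).
$$

Equation (4) gives $1+Y(1)=2mK_c$, so $W(1)=(2mK_c)^2$. Choose $\kappa=W'(1)/2m^2>0$. The right-hand side of (8) is then the tangent to $W$ at $U=1$.

We claim that $W$ is convex. With $D=U+b(Y+U^2)$, differentiation for $U>0$ gives

$$
Y'=\frac{2Y}{D},\qquad Y''=\frac{Y'}{D}\,(1-bY'-2bU).
$$

Since $\tan(b\sqrt Y)\ge b\sqrt Y$, we have $U\ge bY$. Hence $bY'\le1$ and $Y''\ge-2bUY'/D$. Using also $U\le D$ and $b(2Y+U^2)\le2D$, we find

$$
(1+2Y+U^2)Y''\ge-2-4UY'.
$$

Therefore

$$
W''=(1+2Y+U^2)Y''+2+4UY'+2Y+2Y'^2\ge2Y+2Y'^2>0 .
$$

Suppose now that $U>0$. Either the sign is minus and $\nu\tau<\pi$, so that $X=Y(U)$, or $\nu\tau>\pi$, so that $X>\pi^2/4b^2>Y(U)$. In both cases the left-hand side of (8) is at least $W(U)$, which lies above the tangent.

If $U\le0$, the tangent is at most its value at zero, which is at most $W(0)=0$. So (8) holds again. ∎

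The lemma controls the quantity

$$
\mathcal E(t)=K^2\sum_{i=1}^2\dot\phi_i^2\sin^2\phi_i .
$$

**Lemma 2.** *If $K\le K_c$, each solution has a constant $C$ such that*

$$
\int_\tau^{t_1}\mathcal E\,dt\le C+\kappa\,\Delta\omega\,\psi(t_1)\qquad\text{for all }t_1\ge\tau . \tag{9}
$$

*Proof.* It suffices to take $t_1>2\tau+1$. Multiply $u=(u_1,u_2)$ by the continuous piecewise linear function that equals $1$ on $[\tau+1,t_1]$ and vanishes outside $[\tau,t_1+1]$. Call the product $\tilde u$. Let $y$ solve $m\dot y_i+y_i=-\tilde u_i(t)+\tilde u_j(t-\tau)$ with $y=0$ for $t\le\tau$. Parseval's identity and Lemma 1 give

$$
\int_{\mathbb R}\big(|\dot{\tilde u}|^2-K_c^2|y|^2-\kappa\,\tilde u\cdot y\big)\,dt\ge0 .
$$

All functions in this integral are bounded uniformly in $t_1$. By Eq. (5), $y-\dot\phi$ decays at rate $1/m$ on $[2\tau+1,t_1]$, and $y$ decays at that rate after $t_1+1+\tau$. Hence

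$$
\int_\tau^{t_1}\big(K_c^2|\dot\phi|^2-|\dot u|^2\big)\,dt\le C-\kappa\int_\tau^{t_1}u\cdot\dot\phi\,dt ,
$$

with $C$ independent of $t_1$. The integrand on the left is $\sum_i(K_c^2-K^2\cos^2\phi_i)\dot\phi_i^2\ge\mathcal E$. On the right,

$$
-u\cdot\dot\phi=\frac{d}{dt}\big(K\cos\phi_1+K\cos\phi_2+\Delta\omega\,x\big),
$$

and $x-\psi$ is bounded. ∎

**Lemma 3.** *A solution with $\int_\tau^\infty\mathcal E\,dt<\infty$ locks.*

*Proof.* Suppose that $\dot\phi_i\not\to0$. Since $\ddot\phi_i$ is bounded, there are infinitely many disjoint time intervals of a fixed length on which $|\dot\phi_i|\ge d>0$. On each, $\phi_i$ sweeps an angle that is bounded below. Each therefore contributes at least $K^2d\int\sin^2\phi_i\,|d\phi_i|\ge\mathrm{const}>0$ to the integral, a contradiction.

So $\dot\phi_i\to0$. Differentiating Eq. (1) then shows that $\ddot\theta_i\to0$, and hence

$$
\dot\psi=\dot\phi_1+\dot\theta_2(t-\tau)-\dot\theta_2(t)\to0 .
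$$

By Eq. (2), every limit point of $(z/\tau,\ \psi\bmod2\pi)$ solves Eq. (3). The limit set is connected and finite, so it is a single point. ∎

## III. Results and discussion

### A. Case $\omega_1=\omega_2$

Write $\omega$ for the common natural frequency. We begin with the locked solutions.

**Theorem 1.**

*(a) If $K\le K_c(m,\tau)$, every solution locks, for every $\omega$.*

*(b) If $K>K_c(m,\tau)$, there are values of $\omega$ for which Eq. (2) has a periodic solution with nonconstant $\psi$. When $\omega\tau\in\pi\mathbb Z$, an attracting solution of this kind exists for all $K$ slightly above $K_c$.*

*(c) For each fixed $\omega$, all solutions lock at all delays if and only if $2mK\le1$.*

*Proof.* Part (a) follows from Lemmas 2 and 3 with $\Delta\omega=0$.

For the other parts we need the linear spectrum. The calculation is standard [4,6,8], and we give it in our notation. Consider a locked state with $\sin\beta=0$ and $a=K\cos\Omega\tau\cos\beta>0$. The $z$ and $\psi$ modes of Eq. (2) decouple, with characteristic equations

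$$
m\lambda+1+a\,\frac{1-e^{-\lambda\tau}}{\lambda}=0,\qquad m\lambda^2+\lambda+a(1+e^{-\lambda\tau})=0 .
$$

Zero is not a root. Roots with $\mathrm{Re}\,\lambda\ge0$ obey $a=-\lambda/G_\pm(\lambda)$, so $|\lambda|\le2a$. For small $a$ the only root near zero is $\lambda\approx-2a$, and the state is stable.

By Eq. (7), $\lambda=i\nu$ is a root exactly when $U=1$ and $a=(1+X)/2m$. The proof of Lemma 1 shows that the smallest such $a$ is $K_c$. It is attained by just one pair of roots, which belongs to the $\psi$ mode. At every imaginary root,

$$
\mathrm{Re}\,\frac{d\ln a}{d\lambda}=\frac{m}{1+m^2\nu^2}+\frac\tau2>0 . \tag{10}
$$

Thus the critical pair is simple, and all crossings are transversal and to the right as $a$ increases.

We use the Hopf theorem for delay equations [15, Chap. 11]. It states that if a simple pair crosses the imaginary axis transversally, with no other root on the axis, then small periodic solutions exist at parameter values arbitrarily close to the crossing. They are tangent to the critical mode, so here $\psi$ is nonconstant.

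For (b), follow the states

$$
\beta=0,\qquad \Omega\tau=\varphi,\qquad \omega=\varphi/\tau+K\sin\varphi,\qquad 0<\varphi<\pi/2 .
$$

If $K>K_c$, then $a=K\cos\varphi$ crosses $K_c$ with nonzero speed, and the Hopf theorem applies.

For the second claim in (b), note that Eq. (2) is unchanged when $z$, $\psi$ and $\omega\tau$ are all shifted by $\pi$. We may therefore take $\omega=0$. At the equilibrium $z=\psi=0$ we have $a=K$, and there are no quadratic terms. For $x=R\cos\nu t$, the resonant part of $x-x^3/6$ is $(1-R^2/8)x$. To leading order, the radial normal form is thus

$$
\dot R=\mathrm{Re}\frac{d\lambda}{da}\,\Big(K-K_c-\frac{K_cR^2}{8}\Big)R .
$$

By Eq. (10) the bifurcation is supercritical. All other roots are stable, so the cycle attracts.

In (c), sufficiency follows from $K_c>1/(2m)$. Conversely, let $2mK>1$. By reflecting the phases we may assume $\omega\ge0$. For an integer $n\ge1$, follow the states

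$$
\beta=0,\qquad \Omega=\omega+K\sin\varphi,\qquad \tau=(2\pi n-\varphi)/\Omega,\qquad 0<\varphi\le\pi/2 .
$$

Both $a=K\cos\varphi$ and $\tau$ decrease with $\varphi$, so $a-K_c(m,\tau)$ has a negative derivative. It is negative at $\varphi=\pi/2$. At a fixed $\varphi$ with $2mK\cos\varphi>1$, it is positive for large $n$. It therefore has a simple zero, and the Hopf theorem applies after time is rescaled by $\tau$. ∎

For $2mK>1$, the condition $K\le K_c$ can be written as

$$
\tau\le\tau_c=\frac{2m}{\sqrt{2mK-1}}\arctan\frac1{\sqrt{2mK-1}} . \tag{11}
$$

At $K=1$, part (c) proves the observation of Ref. [1], with critical inertia exactly $1/2$. For the values $m=0.6$, $1$ and $10$ used there, Eq. (11) gives $\tau_c\approx3.09$, $\pi/2$ and $1.03$. The theorem also shows that no amount of inertia prevents locking when $K\tau\le1$.

The argument covers the first-order model too. For $m=0$ we have $\mathrm{Re}\,G_\pm=|G_\pm|^2/2$, so (6) holds with $K$ in place of $K_c$ and $\kappa=2K^2$. Identical oscillators without inertia therefore always lock.

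We now turn to chaotic solutions. For $k=K\tau>3$, define $z_c\in(0,\pi/2)$ and $w_c$ by

$$
k\cos z_c=\tfrac12+\sqrt{\tfrac14+\tfrac23k^2},\qquad w_c=z_c-k\sin z_c . \tag{12}
$$

Such a $z_c$ exists precisely when $k>3$.

**Theorem 2.** *Let $k$ range over a compact subset of $(3,\infty)$. There are $c_0,\epsilon_0>0$ with the following property. Suppose that $\epsilon=\sqrt{\tau/m}<\epsilon_0$ and that, for some integer $n$,*

$$
\sqrt\epsilon\ \le\ \omega\tau-w_c-2\pi n\ \le\ \frac{c_0}{\ln(1/\epsilon)} . \tag{13}
$$

*Then every two-sided sequence of signs occurs as the signs of $\dot\psi$ at the successive passages of some solution through $\psi=0\pmod{2\pi}$. Periodic sequences are realized by periodic solutions of Eq. (2). The return map to $\psi=0$ has a compact invariant set with topological entropy at least $\ln2$.*

*Proof.* Shifting $z$, we take $n=0$ and write $w=\omega\tau$. All estimates below are uniform in $k$, in $w$ near $w_c$, and in small $\epsilon$.

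*Step 1: reduction to three dimensions.* Let a prime denote the derivative with respect to $s=\epsilon t/\tau$. Equation (2) becomes

$$
\psi'=p,\qquad p'=-\epsilon p-2k\cos\langle z\rangle\sin x,\qquad z'=\epsilon\,(w-z-k\sin\langle z\rangle\cos x),
$$

where $x=\psi-\epsilon\langle p\rangle/2$ and the delay is $\epsilon$. The system has the symmetry $\mathcal R:(\psi,p,z)\mapsto(-\psi,-p,z)$. Make the right-hand side bounded by a smooth symmetric cutoff at large $|p|$ and $|z|$.

In the time $t/\tau$, the vector $Z=(\psi,p,z)$ obeys an equation with unit delay. Its right-hand side is $\epsilon$ times a bounded smooth functional with bounded derivatives. We apply the small-delay form of the global center manifold theorem ([16, Chap. IX]; see also [17]). For any fixed $r$ and small $\epsilon$, exactly one solution defined for all times passes through each value $Z(0)$, and its history is a $C^r$ function of $Z(0)$, $\epsilon$ and the parameters. We fix $r$ large.

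These solutions are the orbits of an ordinary differential equation, which is $\mathcal R$-symmetric and $2\pi$-periodic in $\psi$ by uniqueness. Along them, $\langle p\rangle=p+O(\epsilon)$ and $\langle z\rangle=z+O(\epsilon^2)$. With

$$
A=k\cos z,\qquad B=k\sin z,\qquad g=w-z+B,\qquad q=1+\cos\psi,
$$

the equation is

$$
\begin{aligned}
\psi'&=p,\\
p'&=-2A\sin\psi+\epsilon(A\cos\psi-1)p+O(\epsilon^2),\\
z'&=\epsilon(g-Bq)+O(\epsilon^2).
\end{aligned} \tag{14}
$$

Choose a small closed interval $I\subset(0,\pi/2)$ around $z_c$. Multiply $z'$ by a cutoff in $z$ that equals $1$ near $z_c$ and vanishes near the ends of $I$. The orbits constructed below meet neither cutoff.

*Step 2: splitting of the separatrices.* The segment $L=\{\psi=\pi,\ p=0,\ z\in I\}$ is invariant by symmetry. At $\epsilon=0$ it consists of saddles of a family of pendulums with energy $H=p^2/2-2Aq$. By Fenichel's theorem [18], its stable and unstable manifolds persist and depend smoothly on $\epsilon$ and the parameters.

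Let $\Sigma$ be the section $\psi=0$, $p\neq0$, with its two halves identified by $\mathcal R$. Use $(H,z)$ as coordinates on it. The two manifolds first meet $\Sigma$ in graphs $H=h^s(z)$ and $H=h^u(z)$, where $h^{s,u}=0$ at $\epsilon=0$.

Both $H$ and $H'$ vanish on $L$, and for $z$ near $z_c$,

$$
H'=\epsilon\big[(A\cos\psi-1)p^2+2Bq(g-Bq)\big]+O(\epsilon^2).
$$

Integrate this along the two manifolds, on which orbits approach $L$ at a uniform exponential rate. On the unperturbed separatrix,

$$
p^2=4Aq,\qquad q=2\,\mathrm{sech}^2(\sqrt{2A}\,s),\qquad \int q\,ds=\frac4{\sqrt{2A}},\qquad \int q^2ds=\frac43\int q\,ds .
$$

Dominated convergence and smoothness in $\epsilon$ give, in $C^1$,

$$
h^u-h^s=\frac{16\,\epsilon}{3\sqrt{2A}}\,N+O(\epsilon^2),\qquad N=A^2-3A-2B^2+\tfrac32Bg . \tag{15}
$$

Equation (12) says that $g=N=0$ at $(z_c,w_c)$. At that point $A>3$ and

$$
\partial_zN=-\tfrac32B(3A-1)\ne0,\qquad \partial_wN=\tfrac32B .
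$$

Hence $h^u-h^s$ has a simple zero $z_0(w,\epsilon)$ near $z_c$. Let $\gamma$ be the value of $g$ at $z_0$. At $(w,\epsilon)=(w_c,0)$ we have $\gamma=0$ and

$$
\partial_w\gamma=1+\frac{A-1}{3A-1}\in\Big(\frac54,\frac43\Big).
$$

For small $\epsilon$, condition (13) therefore implies

$$
\sqrt\epsilon\le\gamma\le\frac{2c_0}{\ln(1/\epsilon)} . \tag{16}
$$

*Step 3: the return map.* On $\Sigma$, put $\eta^s=H-h^s(z)$ and $\eta^u=H-h^u(z)$. There are constants $0<c<1<C$, independent of $c_0$, such that every point with $0<|\eta^s|<c$ returns to $\Sigma$. The return map $P$ and the return time $T$ are continuous there, and

$$
c\ln\frac1{|\eta^s|}\le T\le C\ln\frac1{|\eta^s|},\qquad |\eta^u\circ P|\le Ce^{-cT},\qquad c\le\int_0^TBq\,ds\le C . \tag{17}
$$

To see this, straighten the two manifolds in a fixed small box around $L$. The transverse coordinates obey $\alpha_1'=\Lambda_1\alpha_1$ and $\alpha_2'=-\Lambda_2\alpha_2$, where the functions $\Lambda_{1,2}$ lie between positive constants. The flights from $\Sigma$ to the box and back take bounded times and are diffeomorphisms that preserve the manifolds. So $|\alpha_1|$ at entry is comparable to $|\eta^s|$, and $|\eta^u\circ P|$ is comparable to $|\alpha_2|$ at exit. This gives the first two estimates. The third holds because $q=O(\alpha_1^2+\alpha_2^2)$ in the box and $q=2$ on $\Sigma$.

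The sign of $\eta^s$ selects the exit branch. For $\eta^s>0$ the orbit passes over the saddle and next crosses $\psi=0$ in the same direction. For $\eta^s<0$ it turns back.

*Step 4: the horseshoe.* Define

$$
Q=\{|z-z_0|\le c\epsilon/16,\ |\eta^u|\le\epsilon^3\},\qquad T_1=\frac{c}{4\gamma},\qquad T_2=\frac{3C}{\gamma}.
$$

Call $z=z_0\mp c\epsilon/16$ the left and right sides of $Q$. Since $\eta^s=\eta^u+h^u-h^s$, Eq. (15) shows that $\eta^s=O(\epsilon^2)$ on $Q$. On the two sides it has opposite signs and size comparable to $\epsilon^2$, so $T\le3C\ln(1/\epsilon)$ there. By (16), we can fix $c_0$ so small that

$$
T<T_1\ \text{ on both sides},\qquad Ce^{-cT_1}\le\epsilon^3 . \tag{18}
$$

An orbit starting in $Q$ satisfies

$$
z'=\epsilon\big[\gamma-Bq+O(|z-z_0|+\epsilon)\big].
$$

Since $\epsilon T_2=O(\sqrt\epsilon)$, Gronwall's inequality and (17) give $z-z_0=O(\epsilon)$ up to time $\min(T,T_2)$. In particular, the cutoffs are inactive. If $T\le T_2$, integration yields

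$$
\gamma T-2C\le\frac{z\circ P-z}{\epsilon}\le\gamma T-\frac c2 .
$$

So a point of $Q$ with $T=T_1$ is mapped to the left of $Q$, and a point with $T=T_2$ is mapped to its right. For $T_1\le T\le T_2$, Eqs. (17) and (18) give $|\eta^u\circ P|\le\epsilon^3$.

Let $Q_\pm$ consist of the points of $Q$ with $\pm\eta^s>0$ and $T_1\le T\le T_2$ whose images lie in $Q$. These sets are compact and disjoint, and $P$ is continuous and injective on their union.

On any path in $Q$ joining the two sides, $\eta^s$ changes sign. Between either endpoint and the nearest zero of $\eta^s$ along the path, $T$ goes from below $T_1$ to infinity. The path therefore contains a subpath in $Q_+$ and a subpath in $Q_-$, each of whose images joins the two sides within $Q$.

We now apply the stretching-along-paths theorem [13]. It states that a continuous injective map with this property on two disjoint compact subsets of a rectangle realizes every two-sided itinerary in those subsets. Periodic itineraries are realized by periodic points, and on a compact invariant set the map is semiconjugate to the full two-shift.

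By Step 3, the itinerary prescribes whether each passage keeps or reverses the direction of the previous one. Applying $\mathcal R$ if necessary fixes the direction of one passage. By Step 1, these orbits are exact solutions of the delay equation. ∎

The theorem applies to the choice $K=\omega=1$ of Ref. [1]. In that case $\omega\tau-w_c=\tau-z_c+\tau\sin z_c$ is continuous for $\tau>3$ and tends to infinity. Hence, for every sufficiently large $m$, condition (13) holds on an interval of delays.

### B. Case $\omega_1\ne\omega_2$

A frequency mismatch can supply energy through phase slips, as the last term of (9) shows. Below $K_c$, this is the only way to sustain unlocked motion.

**Theorem 3.** *Let $K\le K_c(m,\tau)$.*

*(a) For any $\Delta\omega$, each solution either locks or satisfies $\Delta\omega\,\psi(t)\to+\infty$.*

*(b) There is $\delta=\delta(m,\tau,K,\bar\omega)>0$ such that every solution locks when $|\Delta\omega|<\delta$.*

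*Proof.* If $\Delta\omega\,\psi$ does not tend to $+\infty$, the right-hand side of (9) is bounded above along a sequence $t_1\to\infty$. Lemma 3 then gives (a).

For (b), choose an angle $\beta_*$ that is not the phase difference of any locked state at $\Delta\omega=0$. If $|\Delta\omega|\le1$, every solution eventually obeys $|\dot\theta_i-\bar\omega|\le K+1$.

We claim that there are $\ell,d>0$ and $\delta_1\in(0,1]$ with the following property. If $|\Delta\omega|\le\delta_1$, the velocity bound holds from time $t-\ell-\tau$ onward, and $\psi(t)=\beta_*\pmod{2\pi}$, then

$$
\int_{t-\ell}^{t+\ell}\mathcal E\ge d .
$$

Otherwise there is a sequence of counterexamples with $\ell\to\infty$, $d\to0$ and $\Delta\omega\to0$. Shift time and phases so that $\theta_1(0)=\beta_*$ and $\theta_2(0)=0$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^1$ on bounded intervals. The limit solves Eq. (1) on $\mathbb R$ with $\Delta\omega=0$, has bounded velocities, and has $\mathcal E\equiv0$. Its $\phi_i$ are constant, so by Eq. (1) its velocities are constant, and $\dot\phi_1=0$ makes them equal. It is thus a locked state with phase difference $\beta_*$, a contradiction.

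Eventually $|\dot\psi|\le2K+2$, so distinct levels $\beta_*+2\pi n$ are reached at times at least $\pi/(K+1)$ apart. The corresponding windows of length $2\ell$ have bounded overlap. Summing over the levels crossed gives

$$
\int_\tau^{t_1+\ell}\mathcal E\,dt\ge\mu|\psi(t_1)|-C,
$$

where $\mu>0$ depends only on $m,\tau,K$ and $\bar\omega$. Comparison with (9) shows that $\psi$ is bounded if $|\Delta\omega|<\delta=\min(\delta_1,\mu/\kappa)$. Part (a) completes the proof. ∎

In particular, periodic or chaotic motion with a bounded phase difference requires $K>K_c$, whatever the natural frequencies.

## IV. Conclusion

For two identical massive oscillators with delayed coupling, $K_c(m,\tau)$ is the exact limit up to which all solutions lock at all natural frequencies. It decreases with both inertia and delay. Its two limits give the conditions $2mK\le1$, valid at every delay, and $K\tau\le1$, valid at every inertia. Up to this threshold, detuned oscillators either lock or drift apart without bound, and they always lock if the detuning is small. For $K\tau>3$ and large inertia, the model has chaotic solutions in the frequency windows (13).

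Several questions remain open. At a particular $\omega$ and $\tau$, global locking may persist above $K_c$. The constants $\epsilon_0$, $c_0$ and $\delta$ are not explicit. The chaotic set is not shown to attract, so Theorem 2 does not certify the attractors reported at $m=10$ in Ref. [1]. We also do not know whether identical oscillators can be chaotic for $1<K\tau\le3$.

## Data Availability Statement

This work is analytical and uses no data or simulations.
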